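\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title[Fast and slow expansive solutions]{Fast and slow expansive solutions of the $N$-body problem with homogeneous potentials}
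\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all expansive solutions of the $N$-body problem with a potential of degree $-p$, for every $p>0$ other than $p=2$. Every such solution has a limiting central configuration in each cluster. It then either has a convergent power-log expansion, possibly with complex exponents, or approaches its limiting shape like a negative rational power of $\log t$. We characterize the limits for which the second alternative occurs. It never occurs for $N\le3$ or on the line, but it does occur for every $N\ge4$ in the plane, for suitable masses, already in the Newtonian case. This determines how far a theorem of Wu, which assumes $p<2$ and convergence to minimal central configurations, can be extended.

We also parametrize the solutions with any given profile. For minimal central configurations the parameter is a single vector read off from the expansion, which answers a question of Wu.
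\end{abstract}

\maketitle

\section*{Declaration of AI use}
This paper, including its proofs, was produced by an AI system. Results and ideas taken from the literature are attributed in the text.

\section{Introduction}

Fix integers $d\ge1$ and $N\ge2$, masses $\lambda_1,\dots,\lambda_N>0$ and an exponent $p>0$. We equip $\X=(\R^d)^N$ with the inner product $(x,y)=\sum_i\lambda_i\,x_i\cdot y_i$. The $N$-body problem is the equation
\begin{equation}\label{eq N-body}
\ddot x=\nabla U(x),\qquad U(x)=\frac1p\sum_{i<j}\frac{\lambda_i\lambda_j}{|x_i-x_j|^p}.
\end{equation}
A solution defined for large $t$ is \emph{expansive} if $|x_i(t)-x_j(t)|\to\infty$ as $t\to+\infty$ for all $i\ne j$. Solutions that agree for large $t$ are identified. The following constants are used throughout:
\[
\gamma=\frac2{p+2},\qquad \sigma=1-\gamma,\qquad \kappa=2\gamma-1=\frac{2-p}{p+2},\qquad \omega=(p+1)\sigma .
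\]

A vector $v\in\X$ partitions the bodies into \emph{clusters}, with $i$ and $j$ in the same cluster when $v_i=v_j$. Write $U=U_0+U_1$, where $U_0$ collects the pairs inside a cluster and $U_1$ the other pairs, and put
\[
W(y)=U_0(y)+\frac{\gamma\sigma}2|y|^2 .
\]

\begin{defn}[Profiles]
Let $v,a\in\X$ with $U_0(a)<\infty$. The pair $(v,a)$ is \textbf{central} if $\nabla W(a)=0$, that is, if each cluster of $a$ is a suitably scaled central configuration. A solution $x$ has \textbf{profile} $(v,a)$ if
\[
x(t)=vt+at^\gamma+o(t^\gamma)\quad\text{as } t\to+\infty .
\]
It is \textbf{fast} if the remainder is $O(t^{\gamma-\epsilon})$ for some $\epsilon>0$, and \textbf{slow} otherwise.
\end{defn}

The \emph{admissible} pairs of Wu~\cite{WuRigidity} are the central pairs for which $a$ is a global minimum of $W$. The main theorem of that paper, \cite[Theorem~1]{WuRigidity}, says that for $0<p<2$ a solution with an admissible profile is the sum of a convergent series in powers of $t$ and $\log t$. It has three hypotheses: the existence of a profile, its minimality, and $p<2$. We determine what is true without them. This requires complex exponents.

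\begin{defn}[Convergent expansion]\label{def expansion}
Let $\Lambda\subset\{\re\beta<0\}$ have finitely many points in each half-plane $\{\re\beta\ge-R\}$. A solution has a \textbf{convergent expansion} over $\Lambda$ if
\begin{equation}\label{eq expansion}
x(t)=vt+at^\gamma+\sum_{\beta\in\Lambda}t^{\gamma+\beta}Q_\beta(\log t)\quad\text{for } t\gg1,
\end{equation}
where the $Q_\beta$ are polynomials with values in $\X\otimes\CC$, and for each $R>0$ there is $S$ with
\begin{equation}\label{eq normal convergence}
\sum_{\re\beta<-R}\ \sup_{s\ge S}\,e^{Rs}\big|e^{\beta s}Q_\beta(s)\big|<\infty .
\end{equation}
\end{defn}

Such a series converges absolutely and uniformly for large $t$. It is also an asymptotic expansion, so $x$ is fast and determines the $Q_\beta$.

For a central pair, let $L=\nabla^2W(a)$ and $K=\ker L$, and set
\[
\Sigma=\{\mu\in\CC \mid \re\mu<0,\ \mu^2+\kappa\mu\text{ is an eigenvalue of }L\}.
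\]
From now on, $\Lambda$ is the set of nonempty finite sums of elements of
\[
\Sigma\cup\{-\omega-k\sigma\mid k\in\N\},
\]
where the second set is omitted if there is only one cluster.

\subsection{Asymptotic rigidity}\

Our main theorem assumes nothing about the solution except that it is expansive.

\begin{thm}[Dichotomy for expansive solutions]\label{thm dichotomy}\

Let $p>0$, $p\ne2$. Every expansive solution $x$ of \eqref{eq N-body} has a profile $(v,a)$, this profile is central, and exactly one of the following holds.
\begin{enumerate}
\item $x$ is fast and has a convergent expansion over $\Lambda$.
\item $x$ is slow, and there are $\theta\in\mathbb Q\cap(0,1]$ and $c\in K\setminus\{0\}$ such that
\begin{equation}\label{eq slow}
x(t)=vt+at^\gamma+\big(c+o(1)\big)\frac{t^\gamma}{(\log t)^\theta}\quad\text{as } t\to+\infty .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
The theorem is false for $p=2$. Two bodies in $\R^2=\CC$ can then move on the spiral $x_1-x_2=c\,t^{1/2+i\nu}$, where $\nu\in\R\setminus\{0\}$ and $|c|^4(\frac14+\nu^2)=\lambda_1+\lambda_2$. This solution is expansive and has no profile.
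\end{rmk}

To decide which alternative occurs we use the Lyapunov--Schmidt reduction. By the implicit function theorem there is a unique analytic germ $\psi:(K,0)\to(K^\perp,0)$ with $\nabla W(a+z+\psi(z))\in K$. The \emph{reduced potential} is
\[
f(z)=W(a+z+\psi(z))-W(a),\qquad z\in K\text{ near }0 .
\]
We call a central pair \emph{rigid} if every solution with this profile has a convergent expansion.

\begin{thm}[Characterization of rigid profiles]\label{thm criterion}\

For $p\ne2$, a central pair is rigid if and only if $(2-p)f\ge0$ near $0$. For $p=2$, it is rigid if $f\le0$ near $0$.
\end{thm}

For $p<2$ this covers every local minimum of $W$. For all $p>0$ it covers every Morse--Bott critical point, whatever its index, since then $f\equiv0$. We do not know whether the condition given for $p=2$ is necessary.

The next theorem shows that slow solutions do exist, and says for which $N$ and $d$.

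\begin{thm}[Occurrence of slow solutions]\label{thm occurrence}\

Let $p>0$.
\begin{enumerate}
\item A central pair is rigid if $d=1$ or if no cluster has more than three bodies. Hence, if $p\ne2$ and either $N\le3$ or $d=1$, every expansive solution has a convergent expansion.
\item If $N\ge4$ and $d\ge2$, then for suitable masses there is an expansive solution satisfying \eqref{eq slow} with $c\neq0$, where $\theta=1$ if $p\ne2$ and $\theta=2$ if $p=2$.
\end{enumerate}
\end{thm}

Convergent expansions of Newtonian hyperbolic motions are due to Chazy~\cite{Chazy}; see \cite{DMMY} for a modern proof. Siegel~\cite{Siegel} found series of the same kind at triple collision. Theorems~\ref{thm dichotomy} and~\ref{thm criterion} contain \cite[Theorem~1]{WuRigidity}; see Remark~\ref{rmk exponents} for the bounds on the exponents.

For $p=1$, the existence of a profile follows from Marchal--Saari~\cite{MarchalSaari} and Wang--Yu~\cite{WangYu}. For general decaying pair potentials, asymptotic velocities and the bound $O(t^\gamma)$ on the size of clusters are due to Derezi\'nski~\cite{Derezinski}. We reprove the estimate we need by a short version of the convexity method of \cite{Graf,Derezinski}. We then show that the rescaled clusters stay away from collisions for every $p\ne2$, and conclude by the \L ojasiewicz argument of \cite{HarauxJendoubi,WangYu}.

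Slow convergence to a degenerate critical point has been studied in geometric analysis since Adams--Simon~\cite{AdamsSimon}. The precise form of \eqref{eq slow} comes from a theorem of Choi--Hung~\cite{ChoiHung}, which we use nowhere else. The lower bound of order $t^\gamma/\log t$ on the remainder is proved directly. For the autonomous equations of that theory, the preprint \cite{Sharp} identifies a sign condition on the reduced functional, called sub-integrability, as the sharp one. For $p\ne2$, Theorem~\ref{thm criterion} is the $N$-body counterpart of that criterion, and we give a finite-dimensional proof that includes the forces between clusters. The comparison of the flow on a center manifold with a gradient flow follows Moeckel--Montgomery~\cite{MoeckelMontgomery}. For $p=1$, the configuration behind Theorem~\ref{thm occurrence}(2) is Palmore's degenerate central configuration~\cite{Palmore}. See \cite{MeyerSchmidt} for its bifurcations, and \cite{XYu} for total collisions near degenerate four-body configurations.

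\subsection{Existence and parametrization}\

Fix a central pair. Let $\V$ be the real vector space of solutions $b:\R\to\X$ of
\[
b''+\kappa b'=Lb
\]
that decay exponentially at $+\infty$. Let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $L$, with multiplicity. Counting the roots of $\mu^2+\kappa\mu=\ell$ in the left half-plane gives
\[
\dim\V=dN+n_-\quad(p<2),\qquad \dim\V=n_+\quad(p\ge2).
\]
For $\beta\in\Sigma$, let $\Pi_\beta$ be the orthogonal projection onto $\ker(L-\beta^2-\kappa\beta)$. We define the \emph{asymptotic data} of the expansion \eqref{eq expansion} by
\begin{equation}\label{eq data}
b(s)=\sum_{\beta\in\Sigma}e^{\beta s}\,\Pi_\beta Q_\beta(0)+se^{-\kappa s/2}\,\Pi_{-\kappa/2}Q_{-\kappa/2}'(0),
\end{equation}
where the last term is present only if $-\kappa/2\in\Sigma$. Finally, let $\Z$ be the set of solutions $y_c\to a$ of
\begin{equation}\label{eq autonomous}
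y''+\kappa y'=\nabla W(y)
\end{equation}
that lie on the center manifold of $(a,0)$ chosen in Section~\ref{sec reduction}.

\begin{thm}[Parametrization of the solutions with a given profile]\label{thm parametrization}\

Let $p>0$ and let $(v,a)$ be a central pair.
\begin{enumerate}
\item Every fast solution with profile $(v,a)$ has a convergent expansion over $\Lambda$. The map $x\mapsto b$ is a bijection from the set of these solutions onto $\V$, and each $Q_\beta$ depends polynomially on $b$.
\item There is $\rho>0$ such that every solution with profile $(v,a)$ satisfies
\[
x(t)=vt+t^\gamma y_c(\log t)+O(t^{\gamma-\rho})
\]
for exactly one $y_c\in\Z$. The solution is fast if and only if $y_c\equiv a$. For each $y_c\in\Z$, the corresponding solutions form a family with $\dim\V$ free parameters, in the sense of Proposition~\ref{prop fibration}.
\end{enumerate}
\end{thm}

In particular every central pair is a profile. For Wu's profiles the statement becomes simpler.

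\begin{cor}[Parametrization for minimal profiles]\label{cor minimal}\

Let $0<p<2$ and let $a$ be a local minimum of $W$; for example, let $(v,a)$ be admissible. Then
\[
x\mapsto\sum_{\beta\in\Sigma}\Pi_\beta Q_\beta(0)
\]
is a bijection from the set of all solutions with profile $(v,a)$ onto $\X$.
\end{cor}

If all clusters are singletons, then $\Sigma=\{-\gamma\}$ and this vector is the constant term of \eqref{eq expansion}, as in \cite[Corollary~3]{WuRigidity}. Wu asks in \cite[Section~1.1]{WuRigidity} for such a parametrization in the parabolic and hyperbolic-parabolic regimes, and Corollary~\ref{cor minimal} provides it. Solutions with prescribed subleading terms were constructed for minimal configurations in \cite{WuExistence}. Stable manifold descriptions of Newtonian parabolic motions are given in \cite{SaariHulkower,YangZhang}.

\begin{rmk}
Complex exponents do occur. For three equal masses in Euler's configuration, with $p=1$ and $d\ge2$, the transverse displacement $(1,-2,1)$ is an eigenvector of $L$ with eigenvalue $-14/45$. By Theorem~\ref{thm parametrization}, some parabolic solutions contain the terms $t^{1/2\pm i\sqrt{17/60}}$. So the remainder bound $O(t^{1/3})$ of \cite{WuRigidity} does not extend to non-minimal profiles.
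\end{rmk}

Section~\ref{sec pre} contains the rescaled equation and the quoted results. Section~\ref{sec fast} proves the existence of profiles and Theorem~\ref{thm parametrization}(1). Section~\ref{sec slow} treats slow solutions and completes the remaining proofs.

\medskip\noindent
\textbf{Notations.} We take $0\in\N$. Norms, gradients, Hessians and orthogonality in $\X$ refer to the mass inner product. Dots denote derivatives in $t$, and primes derivatives in $s=\log t$. In estimates, $C$ and $c$ are positive constants that may change from line to line.

\section{Preliminaries}\label{sec pre}

Let $v\in\X$ and $x(t)=vt+t^\gamma y(\log t)$. Since $U_0$ is invariant under translation by $vt$ and $\gamma(p+1)=2-\gamma$, equation \eqref{eq N-body} becomes, as in \cite{WuRigidity},
\begin{equation}\label{eq rescaled}
y''+\kappa y'=\nabla W(y)+g(s,y),\qquad g(s,y)=e^{-\omega s}\nabla U_1(v+e^{-\sigma s}y).
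\end{equation}
The function $U_1$ is analytic near $v$. So $g$ and $D_yg$ are $O(e^{-\omega s})$ for bounded $y$.

\begin{lem}\label{lem derivative}
(1) If $h$ is $C^2$ on an interval $J$ of length one, then
\[
\sup_J|h'|\le C\Big(\osc_Jh+\sup_J|h''+\kappa h'|\Big).
\]
(2) Let $y$ solve \eqref{eq rescaled} and stay in a compact subset of $\{U_0<\infty\}$. If $\osc_{[s,s+1]}y\to0$, then $\nabla W(y)\to0$ and $y'\to0$. In particular, every profile is central.
\end{lem}

\begin{proof}
By the mean value theorem, each coordinate of $h'$ is bounded by $\osc_Jh$ somewhere in $J$. Integrating $(e^{\kappa s}h')'$ from that point gives (1). For (2), take $\phi\in C_c^\infty(0,1)$ with integral one. Then
\[
\int_0^1(y''+\kappa y')(s+\tau)\phi(\tau)\dd\tau=\int_0^1\big(y(s+\tau)-y(s)\big)(\phi''-\kappa\phi')(\tau)\dd\tau\to0 .
\]
The left side is $\nabla W(y(s))+o(1)$. Now (1) gives $y'\to0$.
\end{proof}

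For a central pair, put $h=y-a$ and $Ph=h''+\kappa h'-Lh$. Then \eqref{eq rescaled} reads
\begin{equation}\label{eq h}
Ph=F(h):=\mathcal F(h,e^{-\sigma s},e^{-\omega s}),
\end{equation}
where
\[
\mathcal F(h,\xi,\eta)=\nabla W(a+h)-Lh+\eta\,\nabla U_1\big(v+\xi(a+h)\big)
\]
is analytic near $0$. In the variable $u=(h,h')\in E:=\X\times\X$, this is
\[
u'=Bu+(0,F(h)),\qquad B=\begin{pmatrix}0&1\\L&-\kappa\end{pmatrix}.
\]
The eigenvalues of $B$ are the roots of $\mu^2+\kappa\mu=\ell$, where $\ell$ runs over the eigenvalues of $L$.

Call $\rho>0$ \emph{regular} if no eigenvalue of $B$ has real part $-\rho$. In that case let $\pi_\rho$ be the spectral projection of $B$ for $\{\re\mu<-\rho\}$. Let $C_\rho(S)$ be the Banach space of continuous maps $u:[S,\infty)\to E$ with finite norm $\sup e^{\rho s}|u(s)|$. We allow $S=-\infty$, the domain then being $\R$.

\begin{lem}\label{lem inverse}
For regular $\rho$, the operator
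\[
\T_\rho\phi(s)=\int_S^se^{(s-\tau)B}\pi_\rho\phi(\tau)\dd\tau-\int_s^\infty e^{(s-\tau)B}(1-\pi_\rho)\phi(\tau)\dd\tau
\]
is bounded on $C_\rho(S)$, uniformly in $S$. For $\phi\in C_\rho(S)$, the solutions of $u'=Bu+\phi$ in $C_\rho(S)$ are the functions $e^{(s-S)B}\zeta+\T_\rho\phi$, where $\zeta=\pi_\rho u(S)$ is arbitrary in $\pi_\rho E$. If $S=-\infty$, the only solution is $\T_\rho\phi$.
\end{lem}

\begin{proof}
This follows from variation of constants and the bounds $\|e^{\tau B}\pi_\rho\|\le Ce^{-(\rho+c)\tau}$ and $\|e^{-\tau B}(1-\pi_\rho)\|\le Ce^{(\rho-c)\tau}$ for $\tau\ge0$.
\end{proof}

We quote three results.

\begin{lem}[\L ojasiewicz \cite{Lojasiewicz}]\label{lem Loj}
If $\phi$ is real analytic near $z_0$, there is $\vartheta\in(0,\frac12]$ such that $|\phi-\phi(z_0)|^{1-\vartheta}\le C|\nabla\phi|$ near $z_0$.
\end{lem}

\begin{lem}[Center manifold theorem; see \cite{Vanderbauwhede}]\label{lem center}
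Let $E^c$ be the spectral subspace of $B$ for the imaginary axis. Let $\rho>0$ be smaller than $|\re\mu|$ for all eigenvalues $\mu$ off that axis. Let $G\in C_c^\infty(E;E)$ satisfy $G(0)=0$ and $DG(0)=0$, with $\sup\|DG\|$ sufficiently small. Then $u'=Bu+G(u)$ has an invariant manifold $\mathcal C$ which is a $C^2$ graph over $E^c$, tangent to $E^c$ at $0$. A solution lies on $\mathcal C$ if and only if $\sup_{\R}e^{-\rho|s|}|u(s)|<\infty$.
\end{lem}

\begin{lem}[Choi--Hung {\cite[Theorem~2.6]{ChoiHung}}]\label{lem CH}
Let $\kappa\ne0$, and let $y$ solve \eqref{eq autonomous} with $(y,y')\to(a,0)$. If $y-a$ does not decay exponentially, there is a rational $\ell\ge3$ such that $s^{1/(\ell-2)}(y(s)-a)$ converges to a nonzero element of $K$.
\end{lem}

The theorem in \cite{ChoiHung} concerns elliptic systems on a cylinder over a closed manifold. Lemma~\ref{lem CH} is the case of the functional $\int_{S^1}\frac12|\partial u|^2+W(a+u)$, with $m=-\kappa$, for solutions that do not depend on the point of $S^1$.

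\section{Profiles and convergent expansions}\label{sec fast}

\subsection{Existence of the profile}\

\begin{prop}\label{prop profile}
If $p\ne2$, every expansive solution $x$ has a central profile.
\end{prop}

We prove this in three steps. Since $U(x(t))\to0$, conservation of energy shows that $\dot x$ is bounded.

\medskip\noindent
\textbf{Step 1: the estimate $x(t)=vt+O(t^\gamma)$.}

Fix a unit vector $e\in\R^d$ and let $\xi_i=x_i\cdot e$. For $c\in\R$ and $J\subset\{1,\dots,N\}$, put $m_J=\sum_{i\in J}\lambda_i$ and
\[
\phi_J(t)=\sum_{i\in J}\lambda_i(\xi_i(t)-ct)+m_J^2\,t^\gamma .
\]
Suppose that $J$ maximizes $\phi_J(t)$ at a given time $t$, and let $i\in J$ and $j\notin J$. Comparing $J$ with $J\setminus\{i\}$ and with $J\cup\{j\}$ gives
\[
\xi_i-ct\ge(\lambda_i-2m_J)t^\gamma,\qquad \xi_j-ct\le-(\lambda_j+2m_J)t^\gamma .
\]
Hence $|x_i-x_j|\ge(\lambda_i+\lambda_j)t^\gamma$. The forces inside $J$ cancel, so $|\ddot\phi_J(t)|\le Ct^{\gamma-2}$ at this time. Thus, for $C_1$ large, the continuous function
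\[
\Psi_c(t)=\max_J\phi_J(t)-C_1t^\gamma
\]
is touched from below at each point by a $C^2$ function whose second derivative is positive there. Therefore $\Psi_c$ is convex. Moreover,
\[
\Psi_c(t)=\sum_i\lambda_i(\xi_i-ct)_++O(t^\gamma)=O(t).
\]
So $\Psi_c(t)/t$ has a finite limit $\ell(c)$, and convexity gives $\Psi_c(t)\le\ell(c)t+O(1)$.

Every limit point $w$ of the bounded curve $(\xi_i(t)/t)_i$ satisfies $\sum_i\lambda_i(w_i-c)_+=\ell(c)$ for all $c$. So each $w_i$ is one of the finitely many corners of $\ell$. The set of limit points is then finite and connected, hence a single point $w$.

Fix $k$, and take $c=w_k$ and $J=\{i\mid w_i>c\}$. The function $\sum_{i\in J}\lambda_i(\xi_i-w_it)$ is $o(t)$, and its second derivative is $O(t^{-p-1})=O(t^{\gamma-2})$. Hence it is $O(t^\gamma)$. On the other hand,
\[
\lambda_k(\xi_k-ct)+\sum_{i\in J}\lambda_i(\xi_i-ct)\le\Psi_c(t)+O(t^\gamma)\le t\sum_{i\in J}\lambda_i(w_i-c)+O(t^\gamma).
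\]
It follows that $\xi_k-w_kt\le Ct^\gamma$. Applying this to the coordinate vectors and their negatives, we find $v\in\X$ with $x(t)=vt+O(t^\gamma)$. Equivalently, $x$ corresponds to a bounded solution $y$ of \eqref{eq rescaled}.

\medskip\noindent
\textbf{Step 2: the rescaled solution stays away from collisions.}

Let $H_0=\frac12|\dot x-v|^2-U_0(x)$. Then $\dot H_0=(\dot x-v,\nabla U_1(x))=O(t^{-p-1})$, so $H_0=H_\infty+O(t^{-p})$ for a constant $H_\infty$. We have
\[
\frac{\mathrm d^2}{\mathrm dt^2}\,\frac12|x-vt|^2=|\dot x-v|^2-pU_0(x)+(x-vt,\nabla U_1(x))\to2H_\infty .
\]
Since $|x-vt|^2=o(t^2)$, this forces $H_\infty=0$. As $2\sigma<p$, we obtain
\begin{equation}\label{eq energy relation}
\tfrac12|y'+\gamma y|^2-U_0(y)=t^{2\sigma}H_0\to0 .
\end{equation}
Put $\E=\frac12|y'|^2-W(y)$. By \eqref{eq energy relation} and \eqref{eq rescaled},
\begin{equation}\label{eq E}
\E=-\gamma(y,y')-\tfrac\gamma2|y|^2+o(1),\qquad \E'=-\kappa|y'|^2+(y',g).
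\end{equation}
Since $|y|^2$ is bounded, the mean value theorem gives a sequence of times tending to infinity along which $(y,y')$, and hence $\E$, is bounded. With $\iota=\operatorname{sgn}\kappa\neq0$ we have $\iota\E'\le-\frac{|\kappa|}2|y'|^2+Ce^{-2\omega s}$. Integrating up to these times yields
\[
\int^\infty|y'|^2\dd s<\infty .
\]

Consequently $\osc_{[s,s+1]}y\to0$, and there are $s_k\in[k,k+1]$ with $y'(s_k)\to0$. By \eqref{eq energy relation}, $U_0(y(s_k))$ is bounded. So for large $s$, the curve $y$ stays in a compact subset of $\{U_0<\infty\}$. Lemma~\ref{lem derivative} gives $y'\to0$ and $\nabla W(y)\to0$.

\medskip\noindent
\textbf{Step 3: convergence.}

This step follows \cite{HarauxJendoubi,WangYu}. Let $a$ be a limit point of $y$, so that $\nabla W(a)=0$. Since $\E'$ is integrable and $y'\to0$, we have $W(y)\to W(a)$. Define
\begin{align*}
D&=|y'|+|\nabla W(y)|+e^{-\omega s},\\
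H&=\iota\big(\E+W(a)\big)-\epsilon\big(y',\nabla W(y)\big)+C_2e^{-2\omega s}.
\end{align*}
We compute
\[
\big(y',\nabla W(y)\big)'=|\nabla W(y)|^2+\big(g-\kappa y',\nabla W(y)\big)+\big(\nabla^2W(y)y',y'\big).
\]
Choose $\epsilon>0$ small and then $C_2$ large. By \eqref{eq E} and Young's inequality, $H'\le-cD^2$. As $H\to0$, we have $H>0$.

By Lemma~\ref{lem Loj}, there is $r>0$ such that $H^{1-\vartheta}\le CD$ whenever $s$ is large and $|y-a|\le r$. At such times, $|y'|\le D\le-C_3(H^\vartheta)'$. Choose a large $s_0$ with $|y(s_0)-a|+C_3H(s_0)^\vartheta<r$. After time $s_0$, the curve $y$ cannot reach the sphere $|y-a|=r$, and so it has finite length. Hence $y\to a$, which proves Proposition~\ref{prop profile}. \qed

\subsection{Rigidity and parametrization of fast solutions}\label{sec series}\

We now prove Theorem~\ref{thm parametrization}(1) by the method of majorants. Let $p>0$ and let $(v,a)$ be central. Fix $\epsilon\in(0,\sigma)$ with $\re\mu<-\epsilon$ for all $\mu\in\Sigma$. Then $\re\beta<-\epsilon$ for all $\beta\in\Lambda$.

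\medskip\noindent
\textbf{Step 1: formal solutions.}

By a \emph{series} we mean a formal sum $\hat h=\sum_{\beta\in\Lambda}e^{\beta s}Q_\beta(s)$, where the $Q_\beta$ are polynomials with values in $\X\otimes\CC$. Its order is
\[
\ord\hat h=\min\{-\re\beta\mid Q_\beta\ne0\},\qquad\ord0=\infty .
\]
The series form a complete metric space for the distance $\exp(-\ord(\hat h_1-\hat h_2))$. Each monomial in the Taylor series of $\mathcal F$ either involves only $h$ and has degree at least two, or contains $\eta$ exactly once. So $F(\hat h)$ is again a series, and
\begin{equation}\label{eq gain}
\ord\big(F(\hat h_1)-F(\hat h_2)\big)\ge\ord(\hat h_1-\hat h_2)+\epsilon .
\end{equation}

On the eigenspace of $L$ with eigenvalue $\ell$, we have
\[
P(e^{\beta s}Q)=e^{\beta s}\big(Q''+(2\beta+\kappa)Q'+(\beta^2+\kappa\beta-\ell)Q\big).
\]
The operator in parentheses maps polynomials onto polynomials. It is injective unless $\beta^2+\kappa\beta=\ell$. In that case its kernel consists of the constants if $\beta\ne-\kappa/2$, and of the affine functions if $\beta=-\kappa/2$. Hence $P$ is surjective on series, and the right side of \eqref{eq data} defines a projection $\D$ onto $\ker P=\V\otimes\CC$. Let $P^{-1}$ be the right inverse of $P$ with values in $\ker\D$. It acts on each exponent separately, so it preserves the order.

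For $b\in\V$, the two conditions $P\hat h=F(\hat h)$ and $\D\hat h=b$ are together equivalent to
\[
\hat h=b+P^{-1}F(\hat h).
\]
By \eqref{eq gain} the right side is a contraction, so there is a unique solution $\hat h_b$. By uniqueness, it is invariant under complex conjugation. Each coefficient is reached after a number of iterations independent of $b$, so it is polynomial in $b$. For $w\in\V$, \eqref{eq gain} gives first $\ord(\hat h_{b+w}-\hat h_b)=\ord w$, and then
\begin{equation}\label{eq triangular}
\ord(\hat h_{b+w}-\hat h_b-w)\ge\ord w+\epsilon .
\end{equation}

\medskip\noindent
\textbf{Step 2: convergence.}

\begin{lem}\label{lem convergence}
The series $\hat h_b$ satisfies \eqref{eq normal convergence}, and its sum $h_b$ solves \eqref{eq h} for large $s$.
\end{lem}

\begin{proof}
It is enough to treat $R>\|B\|$, for which $\pi_R=0$. Let $h_0$ be the finite sum of the terms of $\hat h_b$ with $\re\beta\ge-R$, and let $\hat r_*=\hat h_b-h_0$. Then $\hat r_*$ is the fixed point of the contraction
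\[
\Gamma(\hat r)=P^{-1}\big(F(h_0+\hat r)-Ph_0\big).
\]
The series $F(h_0)-Ph_0=F(h_0)-F(\hat h_b)+P\hat r_*$ has order greater than $R$. So $\Gamma$ preserves the set of series of order greater than $R$.

For $S\ge0$, $\rho\ge0$ and any formal sum $\hat u=\sum e^{\beta s}Q_\beta$, set
\[
\|\hat u\|_\rho=\sum_\beta\sup_{s\ge S}e^{\rho s}|e^{\beta s}Q_\beta(s)| .
\]
This quantity increases with $\rho$, and $\|\hat u\hat w\|_{\rho+\rho'}\le\|\hat u\|_\rho\|\hat w\|_{\rho'}$. For a finite sum of order greater than $\rho$, it tends to $0$ as $S\to\infty$. We need three estimates.

First, if $\re\beta<-R$, the uniqueness in Lemma~\ref{lem inverse} shows that $P^{-1}(e^{\beta s}Q)$ is the first component of $\T_R(0,e^{\beta s}Q)$. Thus $\|P^{-1}\hat u\|_R\le C\|\hat u\|_R$ whenever $\ord\hat u>R$, with $C$ independent of $S$.

Second, $\|F(h_0)-Ph_0\|_R\to0$ as $S\to\infty$. To see this, choose an integer $k$ with $k\epsilon>R$. The $\|\cdot\|_\epsilon$-norms of $h_0$, $e^{-\sigma s}$ and $e^{-\omega s}$ tend to $0$, and the Taylor series of $\mathcal F$ converges absolutely near $0$. So its terms of degree at least $k$ contribute a series of order greater than $R$ whose $\|\cdot\|_R$-norm tends to $0$. What remains of $F(h_0)-Ph_0$ is a finite sum of order greater than $R$.

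Third, $\mathcal F(h+r,\xi,\eta)-\mathcal F(h,\xi,\eta)=\mathcal M(h,r,\xi,\eta)\,r$ for an analytic matrix $\mathcal M$ with $\mathcal M(0)=0$. If $\|\hat r\|_R\le1$, then $\|\hat r\|_0\le e^{-RS}$. Hence
\[
\|F(h_0+\hat r)-F(h_0)\|_R\le\|\mathcal M(h_0,\hat r,e^{-\sigma s},e^{-\omega s})\|_0\to0
\]
as $S\to\infty$, uniformly in such $\hat r$.

For large $S$, these estimates give $\|\Gamma^n(0)\|_R\le1$ for all $n$. Each coefficient of $\Gamma^n(0)$ equals that of $\hat r_*$ for large $n$. So $\|\hat r_*\|_R\le1$, which is \eqref{eq normal convergence}.

Let $r_*$ be the sum of $\hat r_*$. By absolute convergence, the series $F(h_0+\hat r_*)$ sums to $F(h_0+r_*)$, and $\T_R$ may be applied term by term. Thus $r_*$ is the first component of $\T_R(0,F(h_0+r_*)-Ph_0)$. Therefore $h_b=h_0+r_*$ solves \eqref{eq h}.
\end{proof}

\noindent
\textbf{Step 3: there are no other fast solutions.}

\begin{proof}[Proof of Theorem~\ref{thm parametrization}(1)]
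By Lemma~\ref{lem convergence}, each $b\in\V$ gives a fast solution with a convergent expansion and asymptotic data $b$. Since a solution determines its expansion, distinct $b$ give distinct solutions.

Let $h$ be any exponentially decaying solution of \eqref{eq h}. After decreasing $\epsilon$, we have $h=O(e^{-\epsilon s})$. Suppose that
\[
\delta:=h-h_b=O(e^{-\rho s})
\]
for some $b\in\V$ and $\rho\ge\epsilon$. This holds for $b=0$ and $\rho=\epsilon$. Then $|P\delta|\le Ce^{-\epsilon s}|\delta|$, and $\delta'=O(e^{-\rho s})$ by Lemma~\ref{lem derivative}(1).

Choose a regular $\rho'\in(\rho+\epsilon/2,\rho+\epsilon)$. Subtracting $\T_{\rho'}(0,P\delta)$ from $(\delta,\delta')$ gives
\[
\delta=w+O(e^{-\rho's}),\qquad Pw=0,\qquad w=O(e^{-\rho s}).
\]
So $w\in\V$ and $\ord w\ge\rho$. By \eqref{eq triangular} and Lemma~\ref{lem convergence}, $h-h_{b+w}=O(e^{-\rho's})$.

After finitely many repetitions we reach $\rho>\|B\|+1$. Then $u=(\delta,\delta')$ is $O(e^{-\rho s})$ and satisfies $|u'|\le(\|B\|+1)|u|$ for large $s$. Gronwall's inequality forces $u=0$, so $h=h_b$.
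\end{proof}

\begin{rmk}\label{rmk exponents}
Suppose that $p<2$ and $L\ge0$, as holds for admissible pairs. Then $\Sigma\subset(-\infty,-\kappa]$. So all exponents $\gamma+\beta$ are real and at most
\[
\max\{\gamma-\kappa,\gamma-\omega\}=\max\Big\{\frac p{p+2},\,1-p\Big\}.
\]
Let $\beta>-2\kappa$ and $\beta\ge-\omega$. The coefficient of $e^{\beta s}$ in $F(\hat h_b)$ vanishes unless $\beta=-\omega$. In that case $p<1$, and the coefficient is $\nabla U_1(v)$. This vector is constant on clusters, so it lies in $\ker(L-\gamma\sigma)$, where the roots $\sigma$ and $-\gamma$ differ from $-\omega$. In both cases $Q_\beta$ is constant. If there is one cluster, the conditions involving $\omega$ disappear. These are the additional assertions of \cite[Theorem~1]{WuRigidity}.
\end{rmk}

\section{Slow solutions}\label{sec slow}

\subsection{Reduction to the center manifold}\label{sec reduction}\

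Let $p>0$ and let $(v,a)$ be central. Take $\rho$ as in Lemma~\ref{lem center}, smaller than the number $\epsilon$ fixed at the start of Section~\ref{sec series}. Then $E^s=\pi_\rho E$ is the stable subspace of $B$, and $\dim E^s=\dim\V$.

Let $\chi\in C_c^\infty(E)$ equal $1$ near $0$. Let $\chi_1\in C^\infty(\R)$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $u=(h,w)\in E$, set
\begin{align*}
G(u)&=\chi(u/r)\,\big(0,\nabla W(a+h)-Lh\big),\\
G_1(s,u)&=\chi(u/r)\,\chi_1(s-S)\,\big(0,g(s,a+h)\big).
\end{align*}
Choose $r$ small and then $S$ large. The Lipschitz constants of $G$ and $G_1$ in $u$ are then so small that Lemma~\ref{lem center} applies and that their sum times $\|\T_\rho\|$ is less than $\frac12$. Consider the equations
\begin{align}
u'&=Bu+G(u)+G_1(s,u),\label{eq cut full}\\
u'&=Bu+G(u).\label{eq cut autonomous}
\end{align}
Their solutions exist on all of $\R$. By Lemma~\ref{lem derivative}(2), the solutions of \eqref{eq N-body} with profile $(v,a)$ correspond bijectively to the solutions of \eqref{eq cut full} that tend to $0$ at $+\infty$.

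Let $\mathcal C$ be the center manifold of \eqref{eq cut autonomous}, and let $\Z$ be the set of solutions $u_c$ on $\mathcal C$ that tend to $0$ at $+\infty$. For large $s$ we have $u_c=(y_c-a,y_c')$, where $y_c$ solves \eqref{eq autonomous}. We identify $u_c$ with $y_c$. The next proposition is an instance of the usual Lyapunov--Perron construction of stable fibers.

\begin{prop}\label{prop fibration}
(1) For every solution $u\to0$ of \eqref{eq cut full} there is exactly one $u_c\in\Z$ with $u-u_c=O(e^{-\rho s})$ as $s\to+\infty$.

(2) Let $u_0\to0$ be any solution of \eqref{eq cut autonomous}. For every $\zeta\in E^s$ there is exactly one solution $u$ of \eqref{eq cut full} with $u-u_0\in C_\rho(0)$ and $\pi_\rho(u-u_0)(0)=\zeta$. The map $\zeta\mapsto u-u_0$ is Lipschitz.
\end{prop}

\begin{proof}
(1) Put $\tilde u=\chi_1u$ and $\phi=B\tilde u+G(\tilde u)-\tilde u'$. Since $\rho<\omega$, we have $\phi\in C_\rho(-\infty)$. By Lemmas~\ref{lem inverse} and~\ref{lem center}, a function $u_c=\tilde u+\delta$ has the required properties if and only if $\delta\in C_\rho(-\infty)$ and
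\[
\delta=\T_\rho\big(G(\tilde u+\delta)-G(\tilde u)+\phi\big).
\]
The right side is a contraction of $C_\rho(-\infty)$.

(2) In the same way, the conditions on $u=u_0+\delta$ are equivalent to
\[
\delta=e^{sB}\zeta+\T_\rho\big(G(u_0+\delta)-G(u_0)+G_1(\cdot,u_0+\delta)\big).
\]
The right side is a contraction of $C_\rho(0)$ and is affine in $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm parametrization}(2)]
Proposition~\ref{prop fibration} gives a bijection between the solutions with profile $(v,a)$ and $\Z\times E^s$. If $u_c=0$, the solution is fast. Conversely, a fast solution satisfies $u=O(e^{-\rho s})$, by its expansion and Lemma~\ref{lem derivative}(1). Then $u_c=0$ by uniqueness.
\end{proof}

The definition of $\psi$ gives $\psi(z)=O(|z|^2)$, and
\begin{equation}\label{eq f}
\nabla f(z)=\nabla W(a+z+\psi(z)),\qquad f(z)=W(a+z)-W(a)+O(|z|^4).
\end{equation}
In particular $\nabla f(z)=O(|z|^2)$. If $p\ne2$, then $E^c=K\times\{0\}$, so the $K$-component $z$ of $h$ is a coordinate on $\mathcal C$ near $0$.

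\begin{lem}\label{lem gradient}
Let $p\ne2$. Near $0$, the flow on $\mathcal C$ is $z'=X(z)$, where
\[
\kappa X(z)=\nabla f(z)+O\big(|z|\,|\nabla f(z)|\big).
\]
\end{lem}

\begin{proof}
Near $0$, the manifold $\mathcal C$ consists of the points $(z+\varphi(z),w(z))$ with $\varphi(z)\in K^\perp$. The maps $\varphi$ and $w$ are $C^2$, and they vanish at $0$ together with their derivatives. Invariance means that
\[
w=X+D\varphi\,X,\qquad Dw\,X+\kappa w=\nabla W(a+z+\varphi).
\]
Hence $\nabla W(a+z+\varphi)=\kappa X+O(|z||X|)$. The $K^\perp$-component of this identity, together with the invertibility of $L$ on $K^\perp$, gives $\varphi-\psi=O(|z||X|)$. By \eqref{eq f}, $\nabla f=\kappa X+O(|z||X|)$. Since $\kappa\neq0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm dichotomy}]
By Proposition~\ref{prop profile}, $x$ has a central profile. If $x$ is fast, apply Theorem~\ref{thm parametrization}(1). Otherwise $u_c\ne0$, so its coordinate $z(s)$ is nonzero for all large $s$. Lemma~\ref{lem gradient} gives $|z'|\le C|z|^2$, and hence $|y_c-a|\ge|z|\ge c/s$. In particular $y_c-a$ does not decay exponentially. Now Lemma~\ref{lem CH} and the estimate $y-y_c=O(e^{-\rho s})$ give \eqref{eq slow}, with $\theta=1/(\ell-2)$.
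\end{proof}

\subsection{Characterization of rigid profiles}\

\begin{proof}[Proof of Theorem~\ref{thm criterion}]
By Theorem~\ref{thm parametrization}, the pair is rigid if and only if $\Z=\{0\}$.

\emph{The case $p\ne2$.} Put $\phi=-\kappa f$. We must show that $\Z\ne\{0\}$ if and only if $\phi$ takes positive values arbitrarily close to $0$. By Lemma~\ref{lem gradient}, trajectories in a small closed ball $\mathcal B\subset K$ about $0$ satisfy
\[
\phi(z)'\le-c|\nabla\phi(z)|^2,\qquad |z'|\le C|\nabla\phi(z)| .
\]
Along a nonzero trajectory that tends to $0$, the function $\phi$ therefore decreases strictly to $0$, and so it is positive.

Conversely, let $z_n\to0$ with $\phi(z_n)>0$. Shrink $\mathcal B$ so that Lemma~\ref{lem Loj} holds on it. In $\mathcal B\cap\{\phi>0\}$ we then have
\begin{equation}\label{eq Loj flow}
\phi(z)'\le-c\,\phi(z)^{2-2\vartheta},\qquad |z'|\le-C\big(\phi(z)^\vartheta\big)' .
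\end{equation}
Follow the flow backward from $z_n$. By \eqref{eq Loj flow}, $\phi$ increases at a rate bounded away from zero. So the trajectory reaches $\partial\mathcal B$ for the first time after some finite time $T_n$, at a point $\zeta_n$. Since $0$ is an equilibrium, $T_n\to\infty$. By \eqref{eq Loj flow}, the forward trajectory $z^n$ of $\zeta_n$ satisfies
\[
|z^n(s)|\le|z_n|+C\phi(z^n(s))^\vartheta,\qquad 0\le s\le T_n .
\]
Along a subsequence, $\zeta_n\to\zeta\in\partial\mathcal B$. The trajectory $z$ of $\zeta$ stays in $\mathcal B\cap\{\phi\ge0\}$ for $s\ge0$, and it satisfies $0<|z|\le C\phi(z)^\vartheta$. The first inequality in \eqref{eq Loj flow} gives $\phi(z(s))\to0$. Hence $z(s)\to0$, and $\Z\ne\{0\}$.

\emph{The case $p=2$.} Here $\kappa=0$. Assume that $f\le0$ near $0$. Evaluating $f$ at $z+\nabla f(z)$ gives $|\nabla f(z)|^2\le-2f(z)$ for small $z$.

Write $K^\perp=\X_+\oplus\X_-$ according to the sign of $L$. Then $E^c=(K\oplus\X_-)^2$. Let $y\in\Z$, and write
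\[
y=a+z+\psi(z)+\delta,\qquad z\in K,\quad \delta=\delta_++\delta_-,\quad \delta_\pm\in\X_\pm .
\]
The vector $(y',\nabla W(y))$ is tangent to $\mathcal C$. So the $\X_+$-component of $\nabla W(y)$ is $o(|y'|+|\nabla W(y)|)$ as $s\to\infty$. Since $\nabla W(y)=\nabla f(z)+L\delta+o(|\delta|)$, we get
\begin{equation}\label{eq delta plus}
|\delta_+|=o\big(|y'|+|\nabla f(z)|+|\delta_-|\big).
\end{equation}
Conservation of energy, and Taylor's formula at $a+z+\psi(z)$, give
\[
\tfrac12|y'|^2=W(y)-W(a)\le f(z)+C|\delta_+|^2-c|\delta_-|^2 .
\]
Therefore $|y'|^2+|\nabla f(z)|^2+|\delta_-|^2\le C|\delta_+|^2$. By \eqref{eq delta plus}, the left side vanishes for large $s$. So $y\equiv a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor minimal}]
At a local minimum we have $f\ge0$ and $L\ge0$. By Theorem~\ref{thm criterion}, all solutions with this profile are fast. For each eigenvalue $\ell\ge0$, the equation $\mu^2+\kappa\mu=\ell$ has exactly one root in $\Sigma$, and that root is simple. So $b\mapsto b(0)$ is an isomorphism from $\V$ to $\X$. Now apply Theorem~\ref{thm parametrization}(1).
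\end{proof}

\subsection{Small clusters and a four-body example}\

\begin{proof}[Proof of Theorem~\ref{thm occurrence}(1)]
The group $O(d)$ acts on each cluster separately and preserves $W$. We show that $K$ is the tangent space to the orbit of $a$ under these actions. The orbit consists of critical points, which near $a$ have the form $a+z+\psi(z)$, and the corresponding $z$ then fill a neighborhood of $0$ in $K$. So $f\equiv0$, and Theorems~\ref{thm dichotomy} and~\ref{thm criterion} give the result.

The function $W$ is a sum over clusters. A cluster $I$ with mass $M$, center of mass $y_G$ and mutual distances $r_{ij}$ contributes
\[
W_I=\frac{\gamma\sigma M}2|y_G|^2+\sum_{i<j\in I}\lambda_i\lambda_j\Phi(r_{ij}),\qquad \Phi(r)=\frac1{pr^p}+\frac{\gamma\sigma}{2M}r^2 .
\]
Here $\Phi''>0$, and $y_G=0$ at a critical point. If $d=1$, the Hessian of $W_I$ is positive definite.

If the bodies of $I$ are affinely independent, the map $y\mapsto(y_G,(r_{ij}))$ is a submersion, and its fiber through the critical point is the $O(d)$-orbit. The Hessian of $W_I$ is the pull-back of a positive definite form under this map. So its kernel is the tangent space to the orbit.

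There remains the case of three collinear bodies. The Hessian splits into a positive definite part along the line and $d-1$ identical transverse parts. The kernel of a transverse part lies in the plane $\{u\in\R^3\mid\sum\lambda_iu_i=0\}$, on which the form is
\[
\sum_{i<j}\lambda_i\lambda_j\frac{\Phi'(r_{ij})}{r_{ij}}(u_i-u_j)^2 .
\]
The three squares are linearly independent. The three distances are not all equal, so the numbers $\Phi'(r_{ij})$ do not all vanish. Hence the form is nonzero, and its kernel is just the line of infinitesimal rotations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm occurrence}(2)]
Put $q=p/2$ and $\tau=3^{-q}$. Since $(q+2)\tau<3$, the number
\[
m=\frac{\tau(3q+\tau)}{3-(q+2)\tau}
\]
is positive. It satisfies
\begin{equation}\label{eq mass}
\frac{3-\tau}{m+3}=\frac{(q+1)\tau}{m+\tau}.
\end{equation}
For $p=1$ it is Palmore's mass $(81+64\sqrt3)/249$.

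Take $\lambda_1=\lambda_2=\lambda_3=1$ and $\lambda_4=m$, with the other masses arbitrary. Let $v_1=\dots=v_4=0$, and let $v_5,\dots,v_N$ be distinct and nonzero. Regard $\CC$ as a plane in $\R^d$. Let $Z\subset\X$ be the three-dimensional space defined by
\[
y_2=\overline{y_1}\in\CC,\qquad y_3,y_4\in\R,\qquad \sum_{i\le4}\lambda_iy_i=0,\qquad y_i=0\ \text{ for } i>4 .
\]
By symmetry, $\nabla W$ is tangent to $Z$. So \eqref{eq autonomous} restricts to an equation of the same form for $W|_Z$.

Let $\zeta=e^{2\pi i/3}$ and $a=\varrho\,(\zeta,\zeta^2,1,0,\dots,0)$, where $\gamma\sigma\varrho^{p+2}=m+\tau$. Then $(v,a)$ is central, and by homogeneity $La=(p+2)\gamma\sigma a$. We expand
\[
\widetilde W(y):=\varrho^pW(\varrho y)=U_0(y)+\tfrac12(m+\tau)|y|^2
\]
on the plane in $Z$ through $a/\varrho$ orthogonal to $a$. Up to the translation that centers them, the points of this plane are
\[
y_k=\zeta^k+\xi\zeta^{-k}\quad(k=1,2,3),\qquad y_4=\eta,\qquad \xi,\eta\in\R .
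\]
Let $c_k=\re\zeta^k$. Then $\sum c_k=0$, $\sum c_k^2=\frac32$ and $\sum c_k^3=\frac34$. The squared sides of the triangle, and the squared distances to the fourth body, are respectively
\[
3(1+\xi^2-2\xi c_k),\qquad 1+\xi^2+\eta^2+2(\xi-\eta-\xi\eta)c_k .
\]
After centering, $|y|^2=3(1+\xi^2)+\frac{3m}{m+3}\eta^2$. If $A$ is of second order and $D$ of first order in $(\xi,\eta)$, then up to terms of order four,
\[
\frac1p\sum_k(1+A+2Dc_k)^{-q}=\frac3p+\frac12\Big(-3A+3(q+1)D^2-(q+1)(q+2)D^3\Big).
\]
So the quadratic part of $\widetilde W$ is
\[
\frac32\Big((q+1)\big(\tau\xi^2+m(\eta-\xi)^2\big)-m\,\frac{3-\tau}{m+3}\,\eta^2\Big)=\frac{3(q+1)}{2(m+\tau)}\big((m+\tau)\xi-m\eta\big)^2,
\]
where we used \eqref{eq mass}. The cubic part is
\[
\frac{q+1}2\Big((q+2)\big(\tau\xi^3+m(\eta-\xi)^3\big)+6m\,\xi\eta(\eta-\xi)\Big).
\]
At the null vector $(\xi,\eta)=(m,m+\tau)$, every term of the cubic part is positive. Thus $L|_Z\ge0$, its kernel is spanned by a unit vector $e$, and
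\[
W(a+ze)-W(a)=c_*z^3+O(z^4),\qquad c_*>0 .
\]

Let $p\ne2$. The proof of Lemma~\ref{lem gradient} applies to $W|_Z$. Together with \eqref{eq f}, it gives a one-dimensional center flow
\[
\kappa z'=3c_*z^2\big(1+O(z)\big).
\]
A trajectory starting at a small $z$ with $\kappa z<0$ tends to $0$, and $sz(s)\to-\kappa/(3c_*)$.

Let $p=2$. The center manifold of the restricted equation has coordinates $z=(y-a,e)$ and $r=z'$. The components of $y-a$ and $y'$ orthogonal to $e$ are $O(z^2+r^2)$. Hence the conserved energy is
\[
\tfrac12|y'|^2-W(y)+W(a)=\tfrac12r^2-c_*z^3+O(z^4+r^4).
\]
For small $z>0$ it changes sign between $r=0$ and $r=-z$. Near the origin, its zero level satisfies $r^2=2c_*z^3(1+O(z))$. A trajectory starting on this level with $z>0>r$ therefore solves
\[
z'=-\sqrt{2c_*}\,z^{3/2}\big(1+O(z)\big),
\]
and so $s^2z(s)\to2/c_*$.

In both cases we have a solution of \eqref{eq autonomous} with $y'\to0$ for which $s^\theta(y-a)$ tends to a nonzero multiple of $e$. By Proposition~\ref{prop fibration}(2), some solution of \eqref{eq rescaled} differs from it by $O(e^{-\rho s})$. The corresponding solution of \eqref{eq N-body} is expansive and satisfies \eqref{eq slow}.
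\end{proof}

\end{document}
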